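# Heating rate and onset of second sound in a two-dimensional Bose superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A moving lattice heats a superfluid through its collective modes, and which modes exist depends on how quickly the thermal excitations equilibrate. We calculate this heating rate for a weakly interacting two-dimensional Bose gas at low temperature, from the hydrodynamic to the collisionless regime. We start from the microscopic collision integral and use no relaxation-time approximation. Three-phonon collisions occur at a rate $\propto T^3$, but relax the $\ell$-th angular harmonic of the phonon gas only at a rate $\propto\ell^2(\ell^2-1)^2T^{13}$, whose coefficient we obtain in closed form. At the lowest temperatures four-phonon collisions take over, and the shear viscosity grows as $T^{-4}$. These rates fix the positions, widths and weights of both sound resonances, the wave vector below which second sound exists, and the dissipation below the Landau velocity.

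## Introduction

Two-dimensional (2D) quantum gases have given access to the critical velocity [1], to sound propagation [2], and to first and second sound [3]. Singh and Mathey [4] proposed to detect both sounds through the heating caused by a moving lattice. Their classical-field simulations show two maxima, which hybridize as the interaction grows, see also Ref. [5]. They also estimated that the subsonic heating is proportional to the quasicondensate exponent. Their analytical estimates contain only one mode, whose width is taken from the simulation.

Other theories of the 2D gas assume either local equilibrium [6] or the absence of collisions [7]. Connecting the two requires the rates at which collisions make the phonon gas isotropic. In three dimensions these follow from the work of Maris, Benin, and Gurevich and Laikhtman [8]: small-angle three-phonon collisions give $(\ell-1)\ell(\ell+1)(\ell+2)T^9$. In 2D, the damping of single phonons has been calculated [9,10], and transport coefficients of helium films have been estimated [11]. Castin and Tsimokha [12] point out that the 2D four-phonon amplitude vanishes at leading order at small angles. They expect a $T^7$ damping rate, with a coefficient that remains unknown. To our knowledge, the angular relaxation rates of the 2D Bose gas have not been determined.

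In this article we derive these rates and use them to obtain the heating rate throughout the crossover. The three-dimensional mechanism fails in 2D, because the phonon dispersion is very close to a degenerate dispersion law in the sense of Zakharov and Schulman [13]. Second sound therefore requires extremely long wavelengths. At low temperature it stays below the Bogoliubov velocity and does not hybridize with first sound. We also correct the subsonic estimate of Ref. [4].

## Results

### System and dynamical response

We consider a uniform gas of $N$ bosons at density $n$, with

$$
\hat H_0=\int d\mathbf r\Big[\frac{\hbar^2}{2m}\nabla\hat\psi^\dagger\cdot\nabla\hat\psi+\frac g2\hat\psi^\dagger\hat\psi^\dagger\hat\psi\hat\psi\Big],\qquad g=\frac{\tilde g\hbar^2}{m}. \tag{1}
$$

We set $\hbar$, $m$, $k_{\rm B}$ and the Bogoliubov velocity $v_{\rm B}=\sqrt{gn/m}$ to one. Temperatures and rates are then measured in units of $gn$, and $n=1/\tilde g$. All results hold to leading order in $\tilde g\ll1$ and $T\ll1$, within the kinetic theory specified in Methods. The normal fraction is

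$$
\epsilon=\frac{3\zeta(3)}{2\pi}\tilde gT^3. \tag{2}
$$

The probe is the potential $V_0\cos^2[k_0(x-vt)/2]$, and the dimensionless heating rate is $R=\dot E/(NV_0^2)$, as in Ref. [4]. We define $D(v)$ such that a potential $Ve^{ik_0(x-vt)}$ induces the relative density modulation $\rho=V/D(v)$. Averaging the power $\int d\mathbf r\,\delta n\,\partial_tV$ gives

$$
R(v)=-\frac{k_0v}{8}\,{\rm Im}\frac1{D(v)}. \tag{3}
$$

### Analytical results

Three-phonon collisions are nearly collinear. At a rate of order $\tilde gT^3$, they establish a separate temperature for each direction $\theta$ of propagation. The harmonic $e^{i\ell\theta}$ of this temperature then decays at a much smaller rate $\gamma_\ell$. Energy and momentum conservation give $\gamma_0=\gamma_1=0$. For fixed $\ell\ge2$ we find (Secs. S2 and S3)

$$
\gamma_\ell=A\,\ell^2(\ell^2-1)^2\,\tilde g\,T^{13}+B_\ell\,\tilde g^2T^7,\qquad
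A=\frac{1024\sqrt3\,\pi^{15}}{85085\,\zeta(3)}\approx4.97\times10^5. \tag{4}
$$

The first term is due to three-phonon collisions. It is ten powers of $T$ smaller than their collision rate, compared with four powers in three dimensions. The second term is due to wide-angle four-phonon collisions. The positive numbers $B_\ell$ are given by the integral (S16), and $2.4<B_2<3.6$. For $\ell=2$ the second term dominates when $T\lesssim0.07\,\tilde g^{1/6}$.

For any fixed ratio $k_0/\gamma_2$, the heating rate follows from Eq. (3) with (Sec. S1)

$$
D(v)=w-1+\frac\epsilon6-\frac\epsilon2\,\frac{(1+2w)^2}{2w-1-vK(v)},\qquad w=\frac{v^2}{1-\epsilon}, \tag{5}
$$

$$
K(v)=\cfrac{1}{2z_2-\cfrac{1}{2z_3-\cfrac1{2z_4-\cdots}}},\qquad z_\ell=v+\frac{i\gamma_\ell}{k_0}. \tag{6}
$$

Equations (3)–(6) are our main result, and contain no adjustable parameter. At large $v$ we have $D/v^2\to1$, as required by the $f$-sum rule $\int_0^\infty R\,dv=\pi k_0/16$.

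For $k_0\gg\gamma_2$ the continued fraction obeys $K=1/(2v-K)$, whose retarded root is $K=v-i\sqrt{1-v^2}$. At fixed $v<1$ we recover the collisionless theory of Andreev and Khalatnikov [14] in the form

$$
R=\frac{\epsilon k_0}{16}\,\frac{v^2(1+2v^2)^2}{(1-v^2)^{5/2}}. \tag{7}
$$

This requires $k_0\ll T$. For any fixed $k_0/T$ it is replaced by

$$
R=\frac{\tilde g\,v\,k_0^4}{1024\pi(1-v^2)^{5/2}}\int_1^\infty\! d\lambda\,\frac{[(1+2v^2)\lambda^2-2-v^2]^2}{\sqrt{\lambda^2-1}}\Big[f\big(\tfrac{k_0(\lambda-v)}2\big)-f\big(\tfrac{k_0(\lambda+v)}2\big)\Big], \tag{8}
$$

where $f(\omega)=1/(e^{\omega/T}-1)$. Equation (8) reduces to Eq. (7) for $k_0\ll T$, so the two derivations agree where they overlap.

### Comparison

For $T\to0$, Eq. (5) gives $R=(\pi k_0/16)\,\delta(v-1)$. This is the long-wavelength limit of the Bogoliubov estimate in Ref. [4].

At small velocities we obtain $R=\epsilon k_0\,iK(0)\,v^2/16$, with the limits

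$$
R=\frac{\tilde g\,\eta\,k_0^2}{8}\,v^2\quad(k_0\ll\gamma_2),\qquad
R=\frac{3\zeta(3)}{32\pi}\,\tilde gT^3k_0\,v^2\quad(\gamma_2\ll k_0\ll T). \tag{9}
$$

Here $\eta$ is the shear viscosity,

$$
\eta=\frac{n\epsilon}{4\gamma_2}=\frac{3\zeta(3)}{8\pi}\,\frac1{B_2\tilde g^2T^4+36A\tilde gT^{10}}. \tag{10}
$$

A slow lattice of long period thus measures the viscosity. On cooling, its heating rate rises until $\gamma_2\sim k_0$, and then falls as $T^3$.

The quasicondensate estimate of Ref. [4] is $R_{\rm qc}=(\pi/32)\tau v^2/(1-v^2)$, where $\tau=2\tilde gT/\pi$ at low temperature. We confirm the power $v^2$, but not the coefficient. The collisionless result in Eq. (9) is smaller by the factor $0.57\,k_0T^2$, and Eq. (8) becomes exponentially small for $k_0\gg T$. The estimate $R_{\rm qc}$ lets the potential scatter the atoms of the momentum distribution independently. In a superfluid, the potential acts on the phonons through the density and flow that it induces.

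Reference [4] uses, for example, $\tilde g=1.6$ and $T/T_0=0.1$, where $T_0$ estimates the transition temperature. In our units this is $T\approx0.07$, and a typical lattice has $k_0\approx0.8$. Equation (4) gives $\gamma_2\sim10^{-7}$. This is only a rough extrapolation, since $\tilde g$ is not small and the $T^{13}$ term is dominated by energies near $16T$. It nevertheless places the quantum gas many orders of magnitude away from the hydrodynamic regime.

### Two sound modes

The modes are the zeros of $D(v)$. For $k_0\ll\gamma_2$ we have $K\simeq-ik_0/(2\gamma_2)$, and there are two sharp resonances,

$$
v_1=1+\frac{5\epsilon}3-i\,\frac{9\epsilon k_0}{8\gamma_2},\qquad
v_2=\frac1{\sqrt2}-i\,\frac{k_0}{8\gamma_2}. \tag{11}
$$

They carry the fractions $1-4\epsilon$ and $4\epsilon$ of the sum rule. The velocities and weights agree with Landau's two-fluid theory, and the widths are now fixed by Eq. (4).

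The quality factor of second sound is $2\sqrt2\,\gamma_2/k_0$, so it is resolved only for $k_0\lesssim\gamma_2$. In the opposite limit no subsonic maximum is left, since Eq. (7) increases monotonically. This includes the wide range $\gamma_2\ll k_0\ll\tilde gT^3$, in which a thermal phonon collides many times per period. The usual criterion of many collisions per period is therefore far from sufficient.

We next determine the order of the modes at any fixed $k_0/\gamma_2$. To first order in $\epsilon$,

$$
v_1=1+\epsilon\Big[\frac{9}{4(1-K(1))}-\frac7{12}\Big]. \tag{12}
$$

At $v=1$ we have $|2z_\ell|\ge2$, so induction on the approximants of Eq. (6) gives $|K(1)|\le1$. Hence ${\rm Re}[1/(1-K(1))]\ge1/2$ and ${\rm Re}\,v_1>1$.

As $\epsilon\to0$, the remaining modes approach the zeros of $2v^2-1-vK$. By Eq. (S2), these are eigenvalues of $\cos\theta-i\hat\gamma/k_0$, where $\hat\gamma$ multiplies the $\ell$-th harmonic by $\gamma_\ell$. Since $\hat\gamma$ is Hermitian, the real part of an eigenvalue is the mean of $\cos\theta$ in its eigenfunction, which is less than one. The Bogoliubov mode is thus the fastest mode throughout the crossover, and no other mode crosses it.

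## Discussion

We have obtained the heating rate of a cold 2D Bose superfluid from its microscopic collision processes. One formula contains both sound modes, their disappearance into the collisionless response, and the subsonic dissipation. It rests on the relaxation rates of Eq. (4), which also determine the shear viscosity.

Our results do not cover $k_{\rm B}T\gtrsim gn$. There the hydrodynamic sounds are known to hybridize [6,15], and second sound has been observed [3]. For $k_{\rm B}T\ll gn$, we find no counterpart of the faster mode seen in Ref. [4]. A classical field populates modes up to the grid cutoff, including modes that are frozen out in the quantum gas. On a nearest-neighbor grid of spacing $l$, the free-particle velocity along an axis is bounded by $\hbar/(ml)$. For the parameters of Ref. [4], this bound equals $v_{\rm B}$ at $\tilde g\approx3.3$. We have not shown that this causes the simulated low-temperature hybridization, but varying $l$ would test it.

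## Methods

We use the Landau–Khalatnikov equations, which couple the superfluid to a Boltzmann equation for phonons [14]. We take this framework as given. The dispersion is $\omega_q=q\sqrt{1+q^2/4}$. The long-wavelength vertices follow from Eq. (1) by eliminating the density in favor of the phase $\varphi$,

$$
\mathcal L=\frac n2\Big[1-V-\dot\varphi-\frac12(\nabla\varphi)^2\Big]^2. \tag{13}
$$

Collision rates are computed with the golden rule. In 2D, low temperature alone does not justify this [10]. We also need $\tilde g\ll1$, so that the width $\tilde gT^3$ of a thermal phonon is small compared with its dispersive shift $T^3$. Terms omitted from the kinetic equation are assessed by power counting.

We write the deviation from the local Bose distribution as $-f'(\omega_q)\phi_{\mathbf q}$. The linearized collision operator $\mathcal C$ is Hermitian with respect to $\langle\phi,\phi\rangle=\int\frac{d^2q}{(2\pi)^2}f(1+f)|\phi|^2$. Its quadratic form is the sum $Q_3+Q_4$ of three- and four-phonon terms.

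A direction-dependent temperature corresponds to $e_\ell=\omega_qe^{i\ell\theta}$. Eliminating the fast components orthogonal to $e_\ell$ gives

$$
\gamma_\ell=\min_{h\perp e_\ell}\frac{(Q_3+Q_4)[e_\ell+h]}{\langle e_\ell,e_\ell\rangle},\qquad
\langle e_\ell,e_\ell\rangle=\frac{3\zeta(3)}{\pi}T^4. \tag{14}
$$

Below we determine the leading behavior of this minimum itself, not only an upper bound.

## Supplementary materials

### S1. Analytic heating rate

#### Hydrodynamic to collisionless crossover

A density modulation $\rho$ and a superflow $v_s$ along $x$ shift the phonon energy by $qU$, where $U=\rho/2+v_s\cos\theta$. Up to relative corrections $O(T^2)$ on the left-hand side, the Boltzmann equation is

$$
\partial_t(\phi-qU)+\cos\theta\,\partial_x\phi=-\mathcal C\phi. \tag{S1}
$$

The drive and the streaming term both preserve the form $\phi=q\psi(\theta)$. For $k_0$ of order $\gamma_2$, the frequency is far below $\tilde gT^3$. The fast components then follow instantaneously, and $\mathcal C$ acts on $\psi$ through the rates (14):

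$$
(v-\cos\theta+i\hat\gamma/k_0)\,\psi=vU. \tag{S2}
$$

The occupation changes by $\delta f=-qf'(\psi-U)$. The mass current is $nv_s+\int_{\mathbf q}q_x\,\delta f$, and the phonons add $\int_{\mathbf q}f\,\partial_n\omega_q$ to the chemical potential. We use $\omega_q\propto\sqrt n$, together with $\int_{\mathbf q}qf=2n\epsilon/3$ and $-\int_{\mathbf q}q^2f'=2n\epsilon$. With a bar denoting the angular mean, the continuity and Josephson equations become

$$
v\rho=v_s+2\epsilon\,\overline{(\psi-U)\cos\theta},\qquad
vv_s=V+\Big(1-\frac\epsilon6\Big)\rho+\epsilon\,\overline{\psi-U}. \tag{S3}
$$

We expand $\psi=\psi_0+2\sum_{\ell\ge1}\psi_\ell\cos\ell\theta$. For $\ell\ge2$, Eq. (S2) reads $2z_\ell\psi_\ell=\psi_{\ell-1}+\psi_{\ell+1}$. Its decaying solution has $\psi_2=K\psi_1$, with $K$ given by Eq. (6). This step is familiar from 2D electron fluids [16].

In terms of the normal velocity $v_n=2\psi_1$, the components $\ell=0,1$ and the continuity equation are

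$$
\psi_0-\frac\rho2=\frac{v_n}{2v},\qquad
2v(v_n-v_s)=\rho+\frac{v_n}v+Kv_n,\qquad
v\rho=(1-\epsilon)v_s+\epsilon v_n .
$$

Eliminating $v_s$ here and in the Josephson equation gives

$$
\frac{v_n}{v}=\frac{1+2w}{2w-1-vK}\,\rho,\qquad
V=\Big(w-1+\frac\epsilon6\Big)\rho-\frac\epsilon2(1+2w)\frac{v_n}v. \tag{S4}
$$

This is Eq. (5). The anisotropic part of the phonon stress is $n\epsilon\psi_2$. For $k_0\ll\gamma_2$ it equals $-(n\epsilon/4\gamma_2)\,\partial_xv_n$, which gives Eq. (10).

#### Lattice wave vectors comparable to the thermal wave vector

For $v<1$ the lattice induces $\rho=V/(v^2-1)$ and $v_s=v\rho$, with Fourier amplitude $V=V_0/4$. Expanding Eq. (13) around this flow gives the coupling $n[v_s\dot\varphi\,\partial_x\varphi-\rho(\nabla\varphi)^2/2]$. It scatters a phonon from $\mathbf q$ to $\mathbf q'=\mathbf q+k_0\hat{\mathbf x}$ with the matrix element

$$
M=\frac{\rho}{2\sqrt{qq'}}\big[v(qq_x'+q'q_x)+\mathbf q\cdot\mathbf q'\big]. \tag{S5}
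$$

We set $q'+q=k_0\lambda$ and $q'-q=k_0\nu$. Including both signs of $q_y$, the measure is

$$
d^2q=\frac{2qq'\,d\lambda\,d\nu}{\sqrt{(\lambda^2-1)(1-\nu^2)}}.
$$

Energy conservation sets $\nu=v$. The bracket in Eq. (S5) then equals $k_0^2[(1+2v^2)\lambda^2-2-v^2]/4$. The absorbed power per area is

$$
2\pi k_0v\int\frac{d^2q}{(2\pi)^2}\,|M|^2\,[f(q)-f(q')]\,\delta(q'-q-k_0v).
$$

Dividing by $nV_0^2$ gives Eq. (8).

### S2. Determining the three-phonon rate

#### Collision form

We count outgoing energies as negative, so that $\omega_1+\omega_2+\omega_3=0$. We extend $q(\omega)$ and the radial part $\phi(\omega)$ as odd functions. Momentum conservation then reads $\sum_jq_je^{i\theta_j}=0$. Below, $O(\omega^p)$ refers to the largest $|\omega_j|$. We omit triads above a fixed small energy, which are exponentially rare as $T\to0$.

Inverting the dispersion gives

$$
q=\omega-\frac{\omega^3}8+\frac{7\omega^5}{128}+O(\omega^7)=\frac{\sin b\omega}{b}+\frac{\omega^5}{20}+O(\omega^7),\qquad b=\frac{\sqrt3}2. \tag{S6}
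$$

The sum $\sum_jq_j$ vanishes whenever one $\omega_j$ does, so it equals $-\frac38\omega_1\omega_2\omega_3[1+O(\omega^2)]$. The law of cosines then gives

$$
1-\cos\theta_{12}=\frac{(q_1+q_2+q_3)(q_1+q_2-q_3)}{2q_1q_2}=\frac{b^2\omega_3^2}2\,[1+O(\omega^2)].
$$

Up to a rotation and a reflection, the angles are therefore

$$
\theta_j=\vartheta_j+\chi_j,\qquad \vartheta_1=\frac b3(\omega_2-\omega_3)\ \text{ and cyclic},\qquad \chi_j=O(\omega^3). \tag{S7}
$$

Equation (13) gives the squared matrix element $|M_3|^2=\frac98\tilde g|\omega_1\omega_2\omega_3|$. We label the two incoming phonons by 1 and 2 and write $f_j=f(|\omega_j|)$. The equilibrium collision measure is

$$
d\mu=\frac12\frac{d^2q_1d^2q_2}{(2\pi)^4}\,2\pi|M_3|^2\,\delta(\omega_1+\omega_2-\omega_{\mathbf q_1+\mathbf q_2})\,f_1f_2(1+f_3).
$$

The angular integrals turn $d^2q_1d^2q_2\,\delta(\cdots)$ into $4\pi\,d\omega_1d\omega_2/b$. Up to a factor $1+O(\omega^2)$ in $d\mu$, we obtain

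$$
Q_3[\phi]=\int d\mu\,\Big|\sum_j\phi(\omega_j)e^{i\ell\theta_j}\Big|^2,\qquad
d\mu=\frac{9\tilde g}{32\pi^2b}\,|\omega_1\omega_2\omega_3|\,f_1f_2(1+f_3)\,d\omega_1d\omega_2. \tag{S8}
$$

Reflection symmetry allows us to take $\phi$ real.

#### Almost conserved quantities

Let $s_\ell(\omega)=\sin(\ell b\omega)/(\ell b)$. Because $\vartheta_j-b\omega_j=\vartheta_{j+1}+b\omega_{j+1}$, the following sum telescopes:

$$
\sum_js_\ell(\omega_j)\,e^{i\ell\vartheta_j}=0. \tag{S9}
$$

The dispersion $q=s_1(\omega)$ would thus have a collision invariant in every angular harmonic. This is an instance of the construction in Ref. [13]. By Eq. (S6), the Bogoliubov dispersion departs from it only at fifth order.

We choose $\phi_*=s_\ell+\ell^2\omega^5/20$ and expand $F_\ell=\sum_j\phi_*(\omega_j)e^{i\ell\theta_j}$. We use Eq. (S9) and the fact that $\vartheta_j^2/2+b^2\omega_j^2/6=b^2\sum_i\omega_i^2/9\equiv Y$ is independent of $j$. The result is

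$$
F_\ell=i\ell(1-\ell^2Y)\sum_j\omega_j\chi_j-\ell^2\sum_j\omega_j\vartheta_j\chi_j+\frac{\ell^2}{20}\sum_j\omega_j^5(1+i\ell\vartheta_j)+O(\omega^7).
$$

Momentum conservation states that $F_1=O(\omega^7)$. Its real and imaginary parts give, to this accuracy,

$$
\sum_j\omega_j\vartheta_j\chi_j=\frac1{20}\sum_j\omega_j^5,\qquad
\sum_j\omega_j\chi_j=-\frac1{20}\sum_j\omega_j^5\vartheta_j .
$$

We also have $\sum_j\omega_j^5\vartheta_j=\frac b3\omega_1\omega_2\omega_3\Delta$, where $\Delta=\prod_{i<j}(\omega_i-\omega_j)$. Hence

$$
F_\ell=i\,\ell(\ell^2-1)\,\frac b{60}\,\omega_1\omega_2\omega_3\,\Delta+O(\omega^7). \tag{S10}
$$

#### Optimality

After rescaling by $1+O(T^2)$, the function $\phi_*$ obeys the constraint in Eq. (14). Every competitor has the form $\phi_*+h$ with $h\perp e_\ell$. We define $\|h\|^2=\int d\mu\sum_jh(\omega_j)^2$ and first show that

$$
Q_3[h]\ge c\,\|h\|^2, \tag{S11}
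$$

with $c>0$ independent of small $T$.

In the variables $x=\omega_1/T$ and $y=\omega_2/T$, the density of $d\mu$ is, apart from an overall factor, bounded above and below by multiples of

$$
W=(1+x)(1+y)(1+x+y)e^{-x-y}.
$$

Hence $\|h\|^2\propto\int m(x)h^2dx$, with $m(x)$ comparable to $(1+x)^4e^{-x}$. In this norm, $Q_3$ is the identity plus an integral operator. Its kernels are bounded by multiples of $W/\sqrt{m(x)m(y)}$ and $W/\sqrt{m(x)m(x+y)}$, and both are square integrable. By dominated convergence, the operator converges in Hilbert–Schmidt norm as $T\to0$. The constraint is a bounded functional and converges as well.

The limiting form vanishes only if $h(x)+h(y)=h(x+y)$, that is, for $h\propto x$. The constraint excludes this function. A strictly positive form that is the identity plus a compact operator has a gap, and the gap survives norm-small perturbations. This proves Eq. (S11).

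Now consider the cross term in $Q_3[\phi_*+h]$. By Eq. (S10), ${\rm Re}\,F_\ell=O(\omega^7)$. The larger imaginary part of $F_\ell$ multiplies $\sum_jh(\omega_j)\sin\ell\theta_j$, which carries an extra factor $O(\omega)$. By the Cauchy–Schwarz inequality, the cross term is at most $CT\,Q_3[\phi_*]^{1/2}\|h\|$ in magnitude. With Eq. (S11), this gives

$$
\min_h Q_3[\phi_*+h]=Q_3[\phi_*]\,[1+O(T^2)].
$$

Equations (14), (S8) and (S10) then yield the first term of Eq. (4), with

$$
A=\frac{\sqrt3}{16\pi\zeta(3)}\,\frac{J}{4800},\qquad
J=\int_0^\infty\!\!\int_0^\infty dx\,dy\;(xyz)^3\Delta^2\,f_xf_y(1+f_z). \tag{S12}
$$

Here $z=x+y$ and $f_x=1/(e^x-1)$.

#### Evaluation of the integral

We write $(xyz)^3\Delta^2=P(x,z)$, where

$$
P=z^3u^3(z^2-4u)(2z^2+u)^2=\sum_jP_j\,x^jz^{15-j},\qquad u=x(z-x).
$$

The odd coefficients are $(P_3,P_5,P_7,P_9,P_{11})=(4,45,-78,5,24)$, and $\int_0^zP\,dx=\frac{227}{60060}z^{16}$.

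The integrand of $J$ extends to the whole plane, where it has six equivalent sectors. Three of them have $z>0$. Using $f_xf_y=f_z(1+f_x+f_y)$, $f_{-x}=-1-f_x$ and the symmetry $x\leftrightarrow z-x$, we integrate over all real $x$:

$$
J=\frac13\int_0^\infty dz\,f_z(1+f_z)\Big[\frac{227}{60060}z^{16}+4\sum_{j\ \rm odd}P_j\,j!\,\zeta(j+1)\,z^{15-j}\Big].
$$

For even $p$ we have $\int_0^\infty z^pf_z(1+f_z)\,dz=p!\,\zeta(p)=(2\pi)^p\beta_p/2$, where $\beta_p$ is the absolute value of the Bernoulli number. Therefore

$$
J=\frac{(2\pi)^{16}}3\Big[\frac{227}{120120}\beta_{16}+3\beta_4\beta_{12}+8\beta_6\beta_{10}-\frac{39}4\beta_8^2\Big]=\frac{240}{17017}(2\pi)^{16}. \tag{S13}
$$

This gives the value of $A$ in Eq. (4).

### S3. Determining the four-phonon rate

#### Amplitude

At wide angles we may use the linear dispersion. We take signed energy-momenta $\mathsf p_j=\omega_j(1,\cos\theta_j,\sin\theta_j)$ that sum to zero, and set $\Pi=\omega_1\omega_2\omega_3\omega_4$. For the pairing $(12)(34)$ we define

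$$
\Omega=\omega_1+\omega_2,\qquad s=(\mathsf p_1+\mathsf p_2)^2=2\omega_1\omega_2(1-c_{12})=2\omega_3\omega_4(1-c_{34}),
$$

using the Minkowski product and $c_{ij}=\cos(\theta_i-\theta_j)$. Sums without an index run over the three pairings. The contact and exchange diagrams of Eq. (13) give the invariant amplitude $\tilde g\mathcal A$, with

$$
\mathcal A=\Pi\sum\Big[c_{12}c_{34}-\frac{\Omega^2}s(1+2c_{12})(1+2c_{34})\Big].
$$

Eliminating the cosines, and writing $\Sigma=\omega_1\omega_2+\omega_3\omega_4$, we have

$$
\mathcal A=\sum\Big[\Pi-\frac{s\Sigma}2+\frac{s^2}4-9\Pi\frac{\Omega^2}s+3\Omega^2\Sigma-s\Omega^2\Big].
$$

The three vectors $\mathsf p_1+\mathsf p_j$ are mutually orthogonal, since for example $(\mathsf p_1+\mathsf p_2)\cdot(\mathsf p_1+\mathsf p_3)=\mathsf p_4^2/2=0$. In two spatial dimensions they form a basis. Expanding the unit time vector in this basis gives $\sum\Omega^2/s=1$, so the poles cancel. We further use $\sum s=0$, $\sum s\Sigma=\sum s\Omega^2$ and $\sum\Omega^2\Sigma=8\Pi$. The amplitude is then a polynomial,

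$$
\mathcal A=18\,\Pi-\frac32\sum s\,\Omega^2+\frac14\sum s^2. \tag{S14}
$$

This is consistent with the small-angle cancellation noted in Ref. [12].

#### Collision form

The four-phonon form is

$$
Q_4[e_\ell]=\frac{\tilde g^2}8\int\prod_j\frac{d^2q_j}{(2\pi)^2\,2|\omega_j|}\,(2\pi)^3\delta^3\Big(\sum_j\mathsf p_j\Big)\,\mathcal A^2\,f_1f_2(1+f_3)(1+f_4)\,\Big|\sum_j\omega_je^{i\ell\theta_j}\Big|^2.
$$

Let $Z_j=e^{i\theta_j}$. The conservation laws say that the weights $\omega_j/Z_j$ annihilate $1$, $Z_j$ and $Z_j^2$. They therefore equal $\Lambda/\prod_{i\ne j}(Z_j-Z_i)$ for some $\Lambda$. It follows that

$$
\sum_j\omega_jZ_j^\ell=\Lambda\,H_{\ell-2}(Z),\qquad |\Lambda|^2=\omega_1^2\prod_{j>1}|Z_1-Z_j|^2=\frac{s\,s's''}{\Pi}. \tag{S15}
$$

Here $s,s',s''$ belong to the three pairings. $H_{\ell-2}$ is the complete homogeneous symmetric polynomial, with $H_0=1$ and $|H_{\ell-2}|\le\ell(\ell^2-1)/6$.

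We denote the total energy by $ET$, the total momentum by $rET$, and the initial and final angles in the Minkowski rest frame by $\alpha$ and $\alpha'$. We abbreviate

$$
\sigma=1-r^2,\qquad S=\sin(\alpha-\alpha'),\qquad X=r\cos\alpha,\qquad p=1-X^2,
$$

and define $X'$ and $p'$ likewise. In units of $ET$, the incoming energies are $(1\pm X)/2$ and the outgoing ones are $(1\pm X')/2$. The three invariants are $\sigma$ and $-\sigma[1\mp\cos(\alpha-\alpha')]/2$. In these units $|\Lambda|^2=4\sigma^3S^2/(pp')$ and $\mathcal A=a/8$, where

$$
a=(3p-2\sigma)(3p'-2\sigma)-\sigma(3-2\sigma)S^2.
$$

Each two-body phase space equals $1/(4\sqrt s)$ times an angular mean. With $\langle\cdots\rangle$ the mean over $\alpha$ and $\alpha'$, we obtain $Q_4[e_\ell]/\langle e_\ell,e_\ell\rangle=B_\ell\tilde g^2T^7$, where

$$
B_\ell=\frac1{49152\,\pi\zeta(3)}\int_0^\infty\! dE\,E^{10}\int_0^1\! d\sigma\,\sigma^2\left\langle\frac{a^2S^2\,|H_{\ell-2}|^2}{4pp'\,(\cosh\frac E2-\cosh\frac{EX}2)(\cosh\frac E2-\cosh\frac{EX'}2)}\right\rangle. \tag{S16}
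$$

Two power-counting estimates complete the derivation of Eq. (4).

- Dispersion modifies the amplitude when all relative angles are $O(T)$. There $|\Lambda|^2$ is suppressed by $T^6$, according to Eq. (S15). Even without the cancellation of poles, $\mathcal A^2$ would be enhanced only by $T^{-4}$. The small-angle amplitude left open in Ref. [12] is thus not needed here. On-shell intermediate states are successive three-phonon collisions, already counted in $Q_3$.
- On the fast components, $Q_4$ is smaller than $Q_3$ by at least a factor of order $\tilde g$. By Eq. (S11) it does not shift the minimizer at leading order, so the two rates add.

#### Bounds on the coefficient

The Taylor series of the hyperbolic cosine gives

$$
p\,\big(\cosh\tfrac E2-1\big)\le\cosh\tfrac E2-\cosh\tfrac{EX}2\le\cosh\tfrac E2-1 .
$$

Integrating over $E$, we find $c_0I_1\le B_2\le c_0I_2$, with

$$
c_0=\frac{25200\,[\zeta(8)-\zeta(10)]}{\pi\zeta(3)}\approx20.57,\qquad
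I_k=\int_0^1d\sigma\,\sigma^2\Big\langle\frac{a^2S^2}{(pp')^k}\Big\rangle. \tag{S17}
$$

The angular means are elementary. With $y=\sqrt\sigma$ and $\varrho=(1-y)/(1+y)$, they follow from

$$
\Big\langle\frac{\cos2j\alpha}p\Big\rangle=\frac{\varrho^j}y,\qquad
\Big\langle\frac{\cos2j\alpha}{p^2}\Big\rangle=\frac{\varrho^j(1+y^2+2jy)}{2y^3}.
$$

Both $I_k$ thereby become integrals of bounded rational functions of $y$ on $[0,1]$. Together with the bound on $H_{\ell-2}$, this shows that every $B_\ell$ is finite. Simpson's rule, applied by hand with step $0.1$, gives $I_1\approx0.119$ and $I_2\approx0.174$. Hence $2.4<B_2<3.6$.
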